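\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Permanently traversable cosmological wormholes satisfying the energy conditions:\\ a sharp criterion in $n+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expanding universes can be joined by a spherical wormhole that remains two-way traversable forever without violating the null energy condition. The wormhole must be exactly Friedmann--Robertson--Walker outside its mouths, free of thin shells, globally hyperbolic and future geodesically complete, and its mouths must not approach the speed of light as they advance. The background is flat or open, has $n\ge3$ space dimensions, and contains a mixture of fluids $P_i=\omega_i\rho_i$ with $-1\le\omega_i<1$. We prove that such a wormhole exists in general relativity if and only if $\min_i\omega_i<(4-n)/n$. For a single fluid below this threshold, the wormhole obeys each of the null, weak, dominant and strong energy conditions that the background obeys. In four dimensions this gives an elementary wormhole between two Einstein--de Sitter universes that satisfies all four conditions, and a wormhole between two $\Lambda$CDM universes that satisfies the dominant condition from the big bang onward.
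\end{abstract}

\maketitle

\section{Introduction}

Geometries with two exterior regions entered general relativity through the work of Flamm and of Einstein and Rosen, and were named wormholes by Misner and Wheeler \cite{early}. Morris and Thorne asked what it would take to travel through one, and found that a static throat needs matter that violates the null energy condition (NEC) \cite{MT}. Topological censorship extends this conclusion to asymptotically flat spacetimes without symmetry \cite{FSW}. It also holds at any dynamical throat where a bundle of light rays has a minimal cross-section \cite{HV}.

Cosmological expansion offers a way around these results, because a bundle of rays can keep growing as it crosses the wormhole. Roman studied inflating wormholes \cite{Roman}, and Kar and Sahdev showed that a static wormhole multiplied by a scale factor $R(t)$ can obey the weak energy condition (WEC) for a finite time \cite{Kar}. Kord Zangeneh, Lobo and Riazi \cite{KLR} examined metrics of this form in $n+1$ dimensions, on flat and open Friedmann--Robertson--Walker (FRW) backgrounds with $P_b=\omega\rho_b$. They found five-dimensional examples that obey the NEC at all times. These have $R\propto t$, as does an earlier four-dimensional example of Maeda, Harada and Carr that also obeys the dominant and strong energy conditions (DEC and SEC) \cite{MHC}.

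The linear expansion is forced by the ansatz. At the throat of these metrics, $\rho+P_r=\rho_b+P_b-K_0/R^2$ with a constant $K_0>0$, so the NEC can hold forever only if $R^2(\rho_b+P_b)$ is bounded away from zero. For a single fluid this selects the one value $\omega=(2-n)/n$. It excludes both a dust universe and $\Lambda$CDM. Later work on evolving wormholes in FRW backgrounds includes Refs.~\cite{TIS,later}.

Several other constructions are known. Maeda, Harada and Carr found numerical self-similar wormholes that obey the DEC and approach an accelerating flat FRW universe \cite{MHC0}. Their analytic model of these solutions, a Kantowski--Sachs region between two FRW regions, has timelike or null shells of negative energy density, or else spacelike junctions \cite{MHC}. Shells between Schwarzschild regions can obey the DEC during part of their motion \cite{WL}, and dust wormholes in a closed universe have a finite lifetime \cite{BKS}. A shell between two dust regions was reported to obey the energy conditions \cite{BF}. That shell eventually lies inside the Hubble radius, however, where rays converge as they enter and diverge as they leave, so it cannot obey the NEC indefinitely. Li's wormhole obeys all the energy conditions, but its cross-sections are hyperbolic surfaces instead of spheres \cite{Li}.

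In this paper we replace the isolated value $\omega=(2-n)/n$ by a necessary and sufficient condition. For a flat or open universe filled with a mixture of fluids, a permanently traversable spherical wormhole obeying the NEC exists precisely when
\begin{equation}
\min_i\omega_i<\frac{4-n}{n}. \label{criterion}
\end{equation}
Our solutions are exactly FRW outside their mouths and contain no shells. To our knowledge, the criterion is new, and so are the solutions with these properties on decelerating backgrounds and on $\Lambda$CDM.

The constructions use several earlier ideas. The Kantowski--Sachs \cite{KS} neck is taken from Ref.~\cite{MHC}. Smoller and Temple matched an FRW ball to a surrounding region of this type across a shock beyond the Hubble radius \cite{ST}, and we use the same kind of junction with the two sides exchanged. On accelerating backgrounds we adapt the reflection-symmetric domain wall of Ref.~\cite{wall}. Sakai and Maeda noted that the sign of the extrinsic curvature of a large FRW shell does not fix the global spatial geometry \cite{SM}. The non-existence proof is a spherical form of Penrose's focusing argument \cite{Penrose}.

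Section~\ref{sec2} gives the field equations and two families of geometries. Section~\ref{sec3} proves that they are complete and two-way traversable. Section~\ref{sec4} examines the energy conditions in each expansion regime and proves the criterion. Section~\ref{sec5} concludes.

\section{Action, Field Equations and Wormhole Geometries}
\label{sec2}

We use units with $8\pi G=1$ and unit speed of light, take $n\ge3$, and write $m=n-1$. The action $\int d^{n+1}x\sqrt{-g}\,(\frac12\mathcal R+\mathcal L_{\rm matter})$ gives $G_{AB}=T_{AB}$. For a spherically symmetric metric $g_{ab}dx^adx^b+r^2d\Omega_m^2$, the components along the two-dimensional factor are
\begin{equation}
T_{ab}=-\frac mr\nabla_a\nabla_b r+\left[\frac mr\,\Box r-\frac{m(m-1)}{2r^2}\left(1-|\nabla r|^2\right)\right]g_{ab}, \label{field}
\end{equation}
where $\nabla$ and $\Box$ belong to $g_{ab}$. As in Refs.~\cite{MT,KLR}, we specify the metric and obtain the stress-energy tensor from the field equations. The energy conditions always refer to the total $T_{AB}$.

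\subsection{Backgrounds and permanent wormholes}

The background metric is
\begin{equation}
ds^2=-dt^2+R(t)^2\left[d\chi^2+S(\chi)^2d\Omega_m^2\right], \label{frw}
\end{equation}
with $S=\chi$ for $k=0$ and $S=\sinh\chi$ for $k=-1$. We put $C=dS/d\chi$, so that $C^2=1-kS^2$. The matter consists of finitely many non-interacting fluids with $\rho_i>0$ and $P_i=\omega_i\rho_i$. The constants $\omega_i$ lie in $[-1,1)$ and are not all equal to $-1$. The scale factor then increases from $0$ to $\infty$ on $0<t<\infty$.

Set $\epsilon_i=n(1+\omega_i)/2\in[0,n)$, so that $\rho_i\propto R^{-2\epsilon_i}$. Let $\epsilon_-$ and $\epsilon_+$ be the least and greatest $\epsilon_i$. The values $\omega=(2-n)/n$ and $\omega=(4-n)/n$ correspond to $\epsilon=1$ and $\epsilon=2$, so Eq.~(\ref{criterion}) reads $\epsilon_-<2$. With $\langle\cdot\rangle$ the average weighted by $\rho_i$, define
\begin{equation}
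\epsilon=\langle\epsilon_i\rangle,\qquad \bar\epsilon=\langle\epsilon_i^2\rangle/\epsilon,\qquad N=\ln R,\qquad H=\dot R/R,\qquad \Omega_b=1+k/\dot R^2\in(0,1].
\end{equation}
The total density and pressure satisfy
\begin{equation}
\rho_b=\tfrac12nm\,\Omega_bH^2,\qquad Q\equiv\rho_b+P_b=\frac{2\epsilon}{n}\rho_b=m\epsilon\,\Omega_bH^2, \label{fried}
\end{equation}
and
\begin{equation}
\frac{d\rho_b}{dN}=-nQ,\qquad \frac{dQ}{dN}=-2\bar\epsilon Q,\qquad \frac{d\ln\dot R}{dN}=(1-\epsilon)\Omega_b,\qquad \frac{d\epsilon}{dN}=-2\left(\langle\epsilon_i^2\rangle-\epsilon^2\right). \label{evol}
\end{equation}
The conformal time $\eta=\int dt/R$ has a finite future limit $\eta_\infty$ if $\epsilon_-<1$, and tends to infinity otherwise. The apparent horizon $\chi_A$ is defined by $\dot RS=C$ and has areal radius $r_A=(\Omega_bH^2)^{-1/2}$. Equation~(\ref{evol}) gives, for both values of $k$,
\begin{equation}
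\frac{d\chi_A}{d\eta}=\epsilon-1. \label{AH}
\end{equation}

Consider a spherically symmetric spacetime $\mathbb R^2\times S^m$ with $r>0$. Let its metric be $C^1$, and smooth up to each side of finitely many timelike junctions, so that there are no thin shells. We call it a \emph{permanent wormhole} on the background (\ref{frw}) if it has three properties.
\begin{itemize}
\item[(W1)] Outside two disjoint timelike tubes, the \emph{mouths}, it consists of two regions of the form $\{\chi\ge\chi_m(t),\ 0<t<\infty\}$ of the background. The outward peculiar velocity $v=d\chi_m/d\eta$ of each mouth has $\limsup_{t\to\infty}v<1$.
\item[(W2)] It is globally hyperbolic, and all its causal geodesics are future complete.
\item[(W3)] Every radial light ray that enters either mouth, at any time, leaves through the other.
\end{itemize}
On a spherical Cauchy slice that has constant $t$ far out, $r\to\infty$ at both ends, so $r$ has a positive minimum. This is a throat in the sense of the embedding analysis of Ref.~\cite{KLR}. Its position depends on the slice \cite{MHC,TIS}, whereas (W1)--(W3) do not.

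\subsection{Family I: a homogeneous neck}
\label{famI}

Let $\epsilon_-\ge1$. Choose a smooth mouth trajectory $\chi_m(t)$ such that
\begin{equation}
j\equiv\frac{\dot RS}{C}>1,\qquad 0\le v<1,\qquad \limsup_{t\to\infty}v<1. \label{adm}
\end{equation}
Here and below, $S$ and $C$ are evaluated at the mouth. The first inequality says that $\chi_m>\chi_A$. The radius $r=RS$ of the mouth obeys $dr/dt=C(j+v)$ and increases from $0$ to $\infty$, so any function of $t$ can be regarded as a function of $r$. Define
\begin{equation}
F=C^2(j^2-1)=\frac{r^2}{r_A^2}-1,\qquad \theta=\frac{j}{j+v}=\frac{dN}{d\ln r},\qquad \zeta=\frac1{1+vj},\qquad s=\frac{1+vj}{j+v}. \label{defs}
\end{equation}
Since $1-s=(j-1)(1-v)/(j+v)$, we have $0<s<1$. For the neck we take the Kantowski--Sachs metric
\begin{equation}
ds^2=-\frac{dr^2}{F}+a^2d\xi^2+r^2d\Omega_m^2,\qquad a=\sqrt F\,A,\qquad \frac{d\ln A}{dN}=\epsilon\,\Omega_b(1-\zeta). \label{neck}
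\end{equation}
It is restricted to $|\xi|\le\xi_m$, where
\begin{equation}
\tau=\int_0^r\frac{dr}{FA},\qquad \xi_m=\int_0^\tau s\,d\tau. \label{tau}
\end{equation}
The variable $\tau$ is conformal time in the neck. We assume that its integral converges at $r=0$, and check this for each trajectory in Sec.~\ref{sec4}. One copy of the FRW exterior is attached at $\xi=\xi_m$ and another at $\xi=-\xi_m$.

Writing $b=d\ln a/d\ln r$, Eq.~(\ref{field}) and energy conservation give the density and pressures in the neck:
\begin{gather}
\rho=\frac{mFb}{r^2}+\frac{m(m-1)(1+F)}{2r^2},\qquad P_r=-\frac{m}{2r^m}\frac{d}{dr}\left[r^{m-1}(1+F)\right], \label{ks1}\\
m(\rho+P_t)=-r\frac{d\rho}{dr}-b\,(\rho+P_r). \label{ks2}
\end{gather}
Adding the two equations (\ref{ks1}) and using $Hr=jC$, we find
\begin{equation}
\rho+P_r=\frac{mF}{r^2}\frac{d\ln A}{d\ln r}=Q\,\frac{v(j^2-1)}{(j+v)(1+vj)}=Q(\theta-\zeta)\ \ge0. \label{radial}
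\end{equation}

We now verify the junction conditions. Let $U$ be the unit velocity of a mouth, $e$ its unit normal pointing to the exterior, and $\alpha$ its acceleration, so that $\nabla_UU=\alpha e$. The induced metric is fixed by $r$ as a function of proper time. The extrinsic curvature is fixed by $e\cdot\nabla r$ and $\alpha$.

The Lorentz factor of the mouth is $\gamma=(1-v^2)^{-1/2}$ outside and $\Gamma=(1-s^2)^{-1/2}=\gamma(j+v)/\sqrt{j^2-1}$ inside. The inner and outer values of the derivatives of $r$ therefore agree:
\begin{equation}
U\cdot\nabla r=\sqrt F\,\Gamma=\gamma C(j+v),\qquad e\cdot\nabla r=\sqrt F\,\Gamma s=\gamma C(1+vj).
\end{equation}
On either side, Eq.~(\ref{field}) gives
\begin{equation}
\nabla_U(e\cdot\nabla r)=\alpha\,U\cdot\nabla r-\frac rm\,T(U,e).
\end{equation}
The flux $T(U,e)$ is $\gamma^2vQ$ outside and $\Gamma^2s(\rho+P_r)$ inside, and these are equal by Eq.~(\ref{radial}). Since $U\cdot\nabla r>0$, the accelerations agree as well. Both fundamental forms are thus continuous. The metric is $C^1$ in Gaussian normal coordinates \cite{Israel}, and (W1) holds.

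The stress-energy tensor can be written in terms of background quantities. Inserting $1+F=2r^2\rho_b/(nm)$ into the formula for $P_r$, and then using Eq.~(\ref{radial}), we obtain
\begin{equation}
P_r=-\rho_b+\theta Q,\qquad \rho=\rho_b-\zeta Q. \label{rhoP}
\end{equation}
The first of Eqs.~(\ref{ks1}) now gives
\begin{equation}
\frac{mFb}{r^2}=\frac Q\epsilon\,(1-\epsilon\zeta). \label{beq}
\end{equation}
Hence $b(\rho+P_r)=Q\theta\,\Omega_b(1-\zeta)(1-\epsilon\zeta)$, and Eq.~(\ref{ks2}) becomes
\begin{equation}
\rho+P_t=\frac{Q\theta}{m}\,\mathcal B,\qquad \mathcal B=n-2\bar\epsilon\zeta+\frac{d\zeta}{dN}-\Omega_b(1-\zeta)(1-\epsilon\zeta). \label{B}
\end{equation}

To see the throat explicitly, note that the background fluid at a mouth has outward velocity $1/j$ in the rest frame of the neck. A slice of constant $t$ that meets the mouths at $\tau=\tau_m$ therefore continues with a continuous tangent as
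\begin{equation}
\tau=\tau_m-\frac{\xi_m^2-\xi^2}{2j\,\xi_m}.
\end{equation}
This surface is spacelike and lies in $\tau>0$. Along it, $r$ has a single nondegenerate minimum at $\xi=0$, so the slice flares out there.

\subsection{Family II: a smooth wall}
\label{famII}

Let $\epsilon_-<1$, and let $\chi_E=\eta_\infty-\eta$ be the comoving radius of the event horizon. Define $y=1/\chi_E$ for $k=0$ and $y=\coth\chi_E$ for $k=-1$. Then $dy/d\eta=y^2+k$, and $y$ ranges over an interval $(y_0,\infty)$ with $y_0\ge\sqrt{-k}$. The background metric is $f(y)^{-2}\hat g$, where
\begin{equation}
f=\frac{\sqrt{y^2+k}}{R},\qquad \hat g=(y^2+k)\left[-d\eta^2+d\chi^2+S^2d\Omega_m^2\right],
\end{equation}
and $\hat g$ is the de Sitter metric of unit radius.

We need two properties of $f$, whose logarithmic derivative is $f'/f=(y-\dot R)/(y^2+k)$. The quantities $y$ and $\dot R$ are the values of the decreasing function $C/S$ at $\chi_E$ and at $\chi_A$. Both radii vanish at $\eta_\infty$, and Eq.~(\ref{AH}) gives $d(\chi_E-\chi_A)/d\eta=-\epsilon<0$. Thus $\chi_E>\chi_A$, and $\chi_A/\chi_E\to1-\epsilon_->0$. It follows that
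\begin{equation}
f'<0,\qquad yf'/f\ \text{ is bounded as }y\to\infty. \label{fprop}
\end{equation}

Realize $\hat g$ on the hyperboloid $-X_0^2+Z^2+|\mathbf X|^2=1$, with $\mathbf X\in\mathbb R^n$, and put
\begin{equation}
y_\pm=X_0\mp\sqrt{1-k}\,Z,\qquad \mathcal D=\{y_+>y_0,\ y_->y_0\},\qquad f_\pm=f(y_\pm).
\end{equation}
The standard flat and open charts have $y=y_+$, $|\mathbf X|=\sqrt{y^2+k}\,S$, and
\begin{equation}
Z=\tfrac12\left(y\chi^2-y-1/y\right)\quad(k=0),\qquad Z=\sqrt{y^2-1}\,\cosh\chi-\sqrt2\,y\quad(k=-1). \label{Z}
\end{equation}
Each of the metrics $f_\pm^{-2}\hat g$ is thus a piece of the background. In $\mathcal D$ we have $|\mathbf X|>1$, so $\mathcal D\cong\mathbb R^2\times S^m$. By Eq.~(\ref{fprop}), the function $\Delta=(f_+-f_-)/2$ is odd and strictly increasing in $Z$ at fixed $X_0$.

We join the two metrics using the standard regularized maximum. Let $\sigma(u)$ be smooth, even and convex, with $\sigma=|u|$ for $|u|\ge1$. Let $\delta(X_0)$ be smooth and positive. The wormhole metric on $\mathcal D$ is
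\begin{equation}
g=w^{-2}\hat g,\qquad w=\tfrac12(f_++f_-)+\delta\,\sigma(u),\qquad u=\Delta/\delta. \label{wall}
\end{equation}
It is smooth, and $\max f_\pm\le w\le\max f_\pm+\delta$. Outside the layer $|u|\le1$ we have $w=\max f_\pm$. Put $p_\pm=(1\pm\sigma')/2$ and $p_0=\sigma-u\sigma'$, all of which lie in $[0,1]$. Differentiation gives
\begin{align}
w&=p_+f_++p_-f_-+p_0\delta,\nonumber\\
\hat\nabla w&=p_+\hat\nabla f_++p_-\hat\nabla f_-+p_0\hat\nabla\delta, \label{jets}\\
\hat\nabla\hat\nabla w&=p_+\hat\nabla\hat\nabla f_++p_-\hat\nabla\hat\nabla f_-+p_0\hat\nabla\hat\nabla\delta+\frac{\sigma''}{\delta}\,\nu\otimes\nu,\qquad \nu=\hat\nabla\Delta-u\hat\nabla\delta.\nonumber
\end{align}

The width $\delta$ will be chosen small in the following sense. Cover $(y_0,\infty)$ by a locally finite family of compact intervals $I$. A \emph{smallness condition} is a set of bounds $|\delta|+|\delta'|+|\delta''|<c_I$ on each $I$, with constants $c_I>0$. Any finite number of such conditions can be met by taking $\delta=\sum_l d_l\psi_l$, where $\psi_l$ is a locally finite partition of unity with compact supports and the constants $d_l>0$ are small enough.

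Our first smallness condition confines the layer, over each $I$, to a compact neighbourhood of $Z=0$ in $\mathcal D\cap\{|Z|<1/2\}$. We take the mouths to be $Z=\pm1/2$. They are timelike because $|\hat\nabla Z|^2=1-Z^2$. By Eq.~(\ref{Z}), the region $Z\ge1/2$ is an FRW exterior $\chi\ge\chi_m(t)$ with $\chi_m$ decreasing, so $v<0$. The region $Z\le-1/2$ is its mirror image. This proves (W1).

\section{Two-Way Traversability of the Wormholes}
\label{sec3}

We now prove (W2) and (W3) for both families.

\subsection{Reaching the opposite mouth}

In Family I, radial rays in the neck have $d\xi=\pm d\tau$. A ray that enters at $\tau_1$ leaves at the time $\tau_2$ given by
\begin{equation}
\tau_2-\xi_m(\tau_2)=\tau_1+\xi_m(\tau_1). \label{cross}
\end{equation}
We must therefore show that the increasing function $\tau-\xi_m$ is unbounded. Equations~(\ref{defs}) and (\ref{tau}) give
\begin{equation}
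d(\tau-\xi_m)=\frac{(1-v)\,d\eta}{W},\qquad W=\frac{(j+1)CA}{R}. \label{du}
\end{equation}
Using $(j+1)C=\dot RS+C$, $d\chi_m/dN=v/\dot R$ and $0\le v<1$, we find
\begin{align}
\frac{d\ln[(j+1)C]}{dN}&=\frac{(1-\epsilon)\Omega_bj+v\,[1+(1-\Omega_b)j]}{j+1}\le1-\epsilon\,\Omega_b\frac{j}{j+1},\\
\frac{d\ln A}{dN}&=\epsilon\,\Omega_b\frac{vj}{1+vj}\le\epsilon\,\Omega_b\frac{j}{j+1}.
\end{align}
Hence $W$ does not increase. Since $\eta\to\infty$ and $\limsup v<1$, the integral of Eq.~(\ref{du}) diverges. This proves (W3).

In Family II, light rays follow the null geodesics of $\hat g$, which are straight lines in the embedding space. The functions $y_\pm$ have timelike gradients in $\mathcal D$ and increase toward the future, so no future-directed causal curve leaves $\mathcal D$. The coordinate $Z$ is linear along each ray. A ray that crosses $Z=\pm1/2$ inward therefore reaches $Z=\mp1/2$, and (W3) holds.

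In both families the mouths are timelike, so all later points of the far mouth lie in the chronological future of the point of entry. Massive travellers can thus also cross and return any number of times.

\subsection{Completeness of causal geodesics}

In Family I, extend $t$ into the neck as the function $t(r)$. It is continuous and strictly increasing along future-directed causal curves. Such curves have bounded coordinate speeds on compact intervals of $t$, so an inextendible one takes every value of $t$. The level sets of $t$ are therefore Cauchy surfaces. Moreover, $r\to\infty$ to the future along every inextendible causal curve, because $r$ is never less than the radius of the mouth at the same $t$.

Consider a future-directed geodesic with affine parameter $\lambda$, angular momentum $L$, and tangent of squared norm $-M^2$, where $M=0$ or $1$. Its two-dimensional velocity $V$ has $|V|^2=-M^2-L^2/r^2$, and
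\begin{equation}
\frac{d^2r}{d\lambda^2}=V^aV^b\nabla_a\nabla_br+\frac{L^2}{r^3}|\nabla r|^2.
\end{equation}
The gradient of $r$ is timelike everywhere, so $r$ increases and the last term is not positive. By Eq.~(\ref{field}) and $\rho+P_r\ge0$, the trace-free part of $\nabla_a\nabla_br$ is negative semidefinite. The trace of Eq.~(\ref{field}) gives $-\Box r\le r(\rho-P_r)/m$. Finally, $\rho-P_r\le2\rho_b$ in the exteriors and, by Eq.~(\ref{rhoP}), in the neck. Hence, to the future of any initial point,
\begin{equation}
\frac{d^2r}{d\lambda^2}\le\frac{\rho_b}{m}\left(M^2+\frac{L^2}{r^2}\right)r\le\text{const}\times r.
\end{equation}
Since $dr/d\lambda$ is continuous at the mouths, $r$ grows at most exponentially in $\lambda$. It cannot reach infinity at finite $\lambda$, so the geodesic is future complete.

In Family II, $\mathcal D$ is an open future set of de Sitter space, so it is globally hyperbolic. Along every future-inextendible causal curve, $X_0\to\infty$. The vector field $K=-\hat\nabla X_0$ satisfies $\mathcal L_Kg=2(X_0-K\ln w)\,g$. If $\mathcal E$ is minus the $g$-product of $K$ with the tangent of a causal geodesic, then
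\begin{equation}
\frac{dX_0}{d\lambda}=w^2\mathcal E,\qquad \frac{d\mathcal E}{d\lambda}=M^2\left(X_0-K\ln w\right). \label{gron}
\end{equation}
Here $Ky_\pm=1+X_0y_\pm$ and $KX_0=1+X_0^2$. Our second smallness condition ensures that $\delta\le1$ and $(1+X_0^2)|\delta'|\le f(X_0)$, where we note that $f(X_0)\le w$.

To the future of any point, $y_\pm$ and $X_0$ stay above a constant greater than $y_0$. Equations~(\ref{fprop}) and (\ref{jets}) then show that $w$ is bounded and that $|K\ln w|\le\text{const}\times X_0$. By Eq.~(\ref{gron}) and Gr\"onwall's inequality, $X_0$ grows at most exponentially in $\lambda$. This completes the proof of (W2).

\subsection{Redshift across the wormhole}

In Family I, consider a source and a receiver that move with the background fluid at opposite mouths. Each moves outward with velocity $1/j$ in the frame of the neck, and in that frame the frequency of a radial photon scales as $1/a$. The redshift is therefore
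\begin{equation}
1+z=\frac{a_2}{a_1}\sqrt{\frac{(j_1+1)(j_2+1)}{(j_1-1)(j_2-1)}}, \label{redshift}
\end{equation}
where the subscripts refer to the times in Eq.~(\ref{cross}). It is finite for every signal. The same is true in Family II, where each crossing is a compact geodesic segment of a smooth metric.

\section{Energy Conditions in the Different Expansion Regimes}
\label{sec4}

For a diagonal stress-energy tensor, the NEC is $\rho+P_r\ge0$ and $\rho+P_t\ge0$. The WEC adds $\rho\ge0$ to the NEC, the DEC adds $\rho-P_r\ge0$ and $\rho-P_t\ge0$, and the SEC adds $(m-1)\rho+P_r+mP_t\ge0$. For a general tensor, the DEC says that $T(V_1,V_2)\ge0$ for all future-directed causal vectors $V_1,V_2$, and it implies the WEC.

Our main result consists of four statements, valid for every $n\ge3$, for $k=0$ and $k=-1$, and for every mixture described in Sec.~\ref{sec2}.
\begin{itemize}
\item[(A)] If $\epsilon_-\ge2$, no permanent wormhole obeys the NEC.
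\item[(B)] If $1\le\epsilon_-\le\epsilon_+<2$, there is a permanent wormhole that obeys the NEC, WEC, DEC and SEC.
\item[(C)] If $1\le\epsilon_-<2\le\epsilon_+$, there is a permanent wormhole that obeys the NEC and WEC.
\item[(D)] If $\epsilon_-<1$, there is a smooth permanent wormhole that obeys the NEC, WEC and DEC.
\end{itemize}
These cases are exhaustive, so together they prove the criterion (\ref{criterion}). We treat them in order.

\subsection{Strong deceleration}

Along an affinely parametrized radial null geodesic with tangent $\ell$, Eq.~(\ref{field}) gives
\begin{equation}
\frac{d^2r}{d\lambda^2}=-\frac rm\,T(\ell,\ell).
\end{equation}
In a permanent wormhole obeying the NEC, $r(\lambda)$ is thus positive and concave on a future half-line. It therefore cannot decrease. An ingoing ray in an FRW exterior has $dr/dt=\dot RS-C$, which is negative for $\chi<\chi_A$. Consequently,
\begin{equation}
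\chi_m(t)\ge\chi_A(t)\qquad\text{for all }t, \label{size}
\end{equation}
whatever the geometry between the mouths may be.

If $\epsilon_-\ge2$, then $\eta\to\infty$, and Eq.~(\ref{AH}) gives $d\chi_A/d\eta\ge1$. The apparent horizon overtakes any mouth with $\limsup v<1$, which contradicts Eq.~(\ref{size}). This proves (A).

\subsection{Moderate deceleration}

Let $1\le\epsilon_-\le\epsilon_+<2$. In Family I, place the mouth at $r=h\,r_A$, with a constant $h$ such that
\begin{equation}
1<h\le\sqrt2,\qquad (\epsilon_+-1)h<1.
\end{equation}
Then $F=c^2\equiv h^2-1$ is constant, and $j^2=1+c^2/C^2$ lies in $(1,h^2]$. Since $d\ln r_A/dN=\epsilon$, we have $\theta=1/\epsilon$, which means $v=(\epsilon-1)j$. Conditions (\ref{adm}) therefore hold.

With $T=r/c$ and $q=1-1/\epsilon\in[0,1/2)$, Eqs.~(\ref{neck}) and (\ref{beq}) become
\begin{equation}
ds^2=-dT^2+a^2d\xi^2+c^2T^2d\Omega_m^2,\qquad b=\frac{d\ln a}{d\ln T}=\frac{h^2q}{C^2+qc^2}. \label{bform}
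\end{equation}
We have $0\le b\le2(1-1/\epsilon_+)<1$, so $\tau=\int dT/a$ converges at $T=0$. By Secs.~\ref{sec2} and \ref{sec3}, the spacetime is a permanent wormhole.

The tangential pressure involves $\mu=-db/d\ln T$, which we now bound. The $\epsilon_i$ lie in $[1,2)$, so their variance is at most $1/4$. Equation~(\ref{evol}) then gives $0\le-dq/d\ln T\le1/2$. Also, $0\le d\ln C/d\ln T\le d\ln S/d\ln T=q<1/2$. From Eq.~(\ref{bform}), $0<\partial b/\partial q\le h^2$ and $0\le-\partial b/\partial\ln C\le2b$. It follows that
\begin{equation}
0\le\mu\le\tfrac12h^2+b<2\le\kappa,\qquad \kappa\equiv h^2/c^2.
\end{equation}
Equations~(\ref{ks1}) and (\ref{ks2}) give
\begin{align}
T^2(\rho+P_r)&=mb,\\
T^2(\rho-P_r)&=mb+m(m-1)\kappa,\\
T^2(\rho+P_t)&=\mu+b(2-b)+(m-1)\kappa,\\
T^2(\rho-P_t)&=2(m-1)b+b^2+(m-1)^2\kappa-\mu,\\
T^2\left[(m-1)\rho+P_r+mP_t\right]&=m\left[\mu+b(1-b)\right].
\end{align}
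All five expressions are non-negative. The exteriors also obey the four conditions, because $1\le\epsilon<n$. This proves (B). Since $h$ can be arbitrarily close to $1$, the size bound (\ref{size}) is optimal in this regime.

For a single fluid on a flat background, $b$ is constant and $a\propto T^b$. The simplest example is the Einstein--de Sitter universe, with $n=3$, $\omega=0$ and $R\propto t^{2/3}$. Choosing $h=\sqrt2$ gives $v=1/\sqrt2$ and $s=2\sqrt2/3$. The neck is
\begin{equation}
ds^2=-dT^2+T\,d\xi^2+T^2d\Omega_2^2,\qquad |\xi|\le\frac{4\sqrt2}{3}\sqrt T, \label{EdS}
\end{equation}
and it meets each dust universe at $r=T=3t/\sqrt2$. Its source is
\begin{equation}
\rho=\frac3{T^2},\qquad P_r=-\frac2{T^2},\qquad P_t=-\frac1{4T^2},
\end{equation}
which obeys all four conditions with strict inequalities. By Eqs.~(\ref{cross}) and (\ref{redshift}), a signal that enters at $t_1$ emerges at $t_2=(3+2\sqrt2)^4t_1$, with $1+z=(3+2\sqrt2)^3$.

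The source of Eq.~(\ref{EdS}) can be built from fields with positive kinetic energy. Take a canonical scalar $\phi=\ln T$ with potential $\frac34e^{-2\phi}$. Add a unit triplet $\Phi$ with Lagrangian $-\frac78\,\partial\Phi\cdot\partial\Phi$, in the hedgehog configuration of a global monopole \cite{BV}. Both fields satisfy their equations of motion in the neck. Their contributions to $T^2(\rho,P_r,P_t)$ are $(\frac54,-\frac14,-\frac14)$ and $(\frac74,-\frac74,0)$, which add up to the required source.

\subsection{Moderate deceleration after a stiffer era}

Let $1\le\epsilon_-<2\le\epsilon_+$. A mouth at a fixed multiple $h>1$ of $r_A$ would now be spacelike at early times. We use Family I with $vj=x$ instead, where $x\in(\epsilon_--1,1)$ is a constant. The trajectory is
\begin{equation}
\int_{\chi_0}^{\chi_m}\frac SC\,d\chi=x\int_{-\infty}^N\frac{dN}{\dot R^2}. \label{traj}
\end{equation}
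The integral on the right converges because $\dot R\sim R^{1-\epsilon_+}$ as $R\to0$.

Choose $t_*$ so that $\epsilon<1+x$ for $t\ge t_*$, and take $\chi_0>\chi_A(t_*)$. Since $\chi_A$ does not decrease, $j>1$ up to $t_*$. If $j$ later fell to $1$ for the first time, we would have $v=x>\epsilon-1$ at that moment. By Eq.~(\ref{AH}), $\chi_m-\chi_A$ would then be increasing, which is impossible. Thus $j>1$ and $0<v<x$ at all times, and conditions (\ref{adm}) hold.

The quantity $\zeta=1/(1+x)$ is constant. As $R\to0$ we have $r\sim R$, $F\sim R^{2-2\epsilon_+}$ and $A=R^{\epsilon_+(1-\zeta)+o(1)}$. Hence $d\tau/dN=R^{\epsilon_+(1+\zeta)-1+o(1)}$, and $\tau$ converges. The spacetime is a permanent wormhole, and it obeys the radial NEC by Eq.~(\ref{radial}).

For the remaining inequalities, first evaluate Eqs.~(\ref{rhoP}) and (\ref{B}) at $\zeta=1/2$:
\begin{equation}
\frac\rho Q=\frac{n-\epsilon}{2\epsilon},\qquad \mathcal B=n-\bar\epsilon-\tfrac14\Omega_b(2-\epsilon). \label{half}
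\end{equation}
The first is at least $(n-\epsilon_+)/(2\epsilon_+)>0$. When $\epsilon\ge2$, we have $\mathcal B\ge n-\epsilon_+>0$. When $\epsilon<2$, averaging $(\epsilon_i-1)(n-\epsilon_i)\ge0$ gives $n-\bar\epsilon\ge n/\epsilon-1>1/2$, so $\mathcal B>1/4$. Both quantities thus have positive lower bounds that are independent of time. They are polynomials in $\zeta$ with bounded coefficients, so they remain positive when $x$ is close enough to $1$. This proves (C).

More is true for the flat four-dimensional universe of radiation and dust, where $3/2<\epsilon<2$ and $\bar\epsilon=7/2-3/\epsilon$. Here we may set $x=1$ in Eq.~(\ref{traj}), which gives $d(j^2)/dN=2-2(\epsilon-1)j^2$. Take $\chi_0$ so large that $j^2>12/7$ until $\epsilon$ has dropped below $19/12$. The differential equation preserves this inequality afterward. Thus $v<\sqrt{7/12}$ and $12/19<\theta<1$. Now $\mathcal B=3/\epsilon+\epsilon/4-1>0$, and
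\begin{align}
(\rho-P_r)/Q&=\frac3\epsilon-\frac12-\theta>0,\\
(\rho-P_t)/Q&=\frac3\epsilon-1-\frac{\theta\mathcal B}2>\frac3{2\epsilon}-\frac12-\frac\epsilon8>0,\\
(\rho+P_r+2P_t)/Q&=\frac{\theta\epsilon}4+\frac12-\frac{3(1-\theta)}\epsilon>\frac{19\theta}8-\frac32>0.
\end{align}
All four energy conditions therefore hold through both the radiation era and the matter era.

\subsection{Late-time acceleration}

Let $\epsilon_-<1$, and use Family II. The Einstein tensor of $w^{-2}\hat g$ is
\begin{equation}
G[w]=\frac mw\left(\hat\nabla\hat\nabla w-\hat g\,\hat\Box w\right)+\frac{nm}2\left(\frac{|\hat\nabla w|^2}{w^2}-1\right)\hat g, \label{conf}
\end{equation}
with all norms taken in $\hat g$. At each point, the tensors that obey the DEC form a convex cone that depends only on the conformal class of the metric. The background has $|P_b|<\rho_b$, because $0<\epsilon<n$. The tensors $G[f_\pm]$ are therefore strictly positive on pairs of future-directed causal vectors, and lie in the interior of this cone. This settles the region outside the layer $|u|\le1$.

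Inside the layer, substitute Eq.~(\ref{jets}) into Eq.~(\ref{conf}) and use the identity
\begin{equation}
|p_+\hat\nabla f_++p_-\hat\nabla f_-|^2=p_+|\hat\nabla f_+|^2+p_-|\hat\nabla f_-|^2-4p_+p_-|\hat\nabla\Delta|^2.
\end{equation}
The result is
\begin{equation}
G[w]=\Big(p_+G[f_+]+p_-G[f_-]+E\Big)-\frac{2nm\,p_+p_-}{w^2}|\hat\nabla\Delta|^2\,\hat g+\frac{m\sigma''}{w\delta}\Big(\nu\otimes\nu-|\nu|^2\hat g\Big). \label{split}
\end{equation}
Every term of the remainder $E$ is a locally bounded quantity multiplied by $w-f_\pm$, $\hat\nabla\delta$ or $\hat\nabla\hat\nabla\delta$. In particular, $E$ contains no factor $1/\delta$. In the layer, $|w-f_\pm|=\delta\,|\sigma\mp u|\le2\delta$. By compactness, a third smallness condition on $\delta$ keeps the first term of Eq.~(\ref{split}) inside the cone for all $u\in[-1,1]$.

On $Z=0$, the gradient $\hat\nabla\Delta=-\sqrt{1-k}\,f'\,\hat\nabla Z$ is spacelike. The layer shrinks to $Z=0$ with $\delta$, so a final smallness condition makes both $\hat\nabla\Delta$ and $\nu$ spacelike throughout it. The second term of Eq.~(\ref{split}) is then a non-negative vacuum energy, which obeys the DEC.

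The third term is a non-positive multiple of the metric projected orthogonally to $\nu$, as for a domain wall of positive tension. This projection takes future-directed causal vectors to future-directed causal vectors, so the third term obeys the DEC as well. The sum (\ref{split}) therefore lies in the cone, which proves (D).

This case includes power-law inflation. It also includes the flat and open $\Lambda$CDM models, with radiation, dust and a positive cosmological constant. The SEC cannot be imposed here, since the background itself violates it at late times.

\section{Summary and Conclusion}
\label{sec5}

We have shown that two copies of a flat or open FRW universe can be joined by a permanent wormhole obeying the NEC if and only if the softest fluid has $\omega<(4-n)/n$. Whenever this holds, the WEC can be satisfied too. For a single fluid, the wormhole can be made to obey every one of the four standard energy conditions that the background obeys. The value $\omega=(2-n)/n$ of Refs.~\cite{KLR,MHC} is one point in the full range $-1<\omega<(4-n)/n$.

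The threshold has a simple origin. The NEC and completeness force each mouth to stay at or outside the apparent horizon, and a subluminal mouth can keep ahead of that horizon only if the horizon eventually advances more slowly than light. Extra dimensions lower the threshold. A dust universe admits such a wormhole in four spacetime dimensions but in no higher dimension, and a pure radiation universe admits none.

These results have definite limits. The wormholes are present from the big bang, and by Eq.~(\ref{size}) their mouths are necessarily of cosmological size. The non-existence statement assumes spherical symmetry. At the borderline $\epsilon_-=2$ it also uses the condition $\limsup v<1$, whereas for $\epsilon_->2$ it applies to any timelike mouth. Energy and momentum are conserved throughout, but we have not given a microscopic model for the conversion between the background fluid and the matter of the neck or wall. Such a model would be needed to study the stability of the solutions.

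\end{document}
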